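\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,indentfirst}
\usepackage{geometry}
\def\dbl{\lbrace\kern-3pt\lbrace}
\def\dbr{\rbrace\kern-3pt\rbrace}
\def\End{\mathrm{End}}
\def\As{\mathrm{As}}
\def\id{\mathrm{id}}

\begin{document}

\sloppy

\hfill{16W99, 17B38, 17B63 (MSC2020)}

\begin{center}
{\Large Double Lie algebras of weight $\lambda$ and rotations of words}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
M.~Goncharov and V.~Gubarev proved that the bracket of a $\lambda$-double Lie algebra
extends to a modified double Poisson bracket on the free associative algebra.
We give a short proof of this theorem, valid over any field and in any dimension.
It rests on one commutator formula for derivations and on splitting the rotations of a word
into two groups. We also shorten the proof of their theorem on the absence of simple
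finite-dimensional $\lambda$-double Lie algebras.
\end{abstract}

\section{Introduction}

{\bf Double Poisson algebras} go back to M.~Van den Bergh~\cite{VdB}.
Such an algebra $A$ carries a bracket $\dbl\cdot,\cdot\dbr$ with values in $A\otimes A$,
which induces Poisson brackets on the representation spaces of~$A$.
Multiplying the two tensor factors gives an operation $\{\cdot,\cdot\}$ on $A$,
and this operation makes $A/[A,A]$ a Lie algebra.
Quadratic double Poisson brackets on free algebras come from {\bf double Lie algebras};
see T.~Schedler~\cite{Schedler} and A.~Odesskii, V.~Rubtsov, V.~Sokolov~\cite{ORS}.

S.~Arthamonov~\cite{Art15,Art17} kept the Leibniz rules for $\dbl\cdot,\cdot\dbr$ but imposed
skew-symmetry and the Jacobi identity only on $\{\cdot,\cdot\}$.
His {\bf modified double Poisson algebras} are hard to recognize, since these two axioms
have to be checked on words of arbitrary length. He left two examples as conjectures.

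In 2021, M.~Goncharov and V.~Gubarev~\cite{GG} defined {\bf $\lambda$-double Lie algebras}.
Their main theorem~\cite[Theorem~9]{GG} says that the bracket of a finite-dimensional
$\lambda$-double Lie algebra $V$, $\lambda\neq0$, extends to a modified double Poisson bracket
on the free associative algebra $\As\langle V\rangle$. This settled one of the two conjectures.
Their proof expands the three terms of the Jacobi identity into fourteen multiple sums
and cancels them by reindexing and telescoping.
M.~Fairon~\cite{Fairon} used the same expansion to treat a wider class of brackets,
not necessarily quadratic, and settled the other conjecture.
We know of no other proof of the theorem of Goncharov and Gubarev.

The proof given here avoids this expansion.
To each $u\in\As\langle V\rangle$ without constant term we attach a derivation $D_u$, in such a way that
$\{a,\cdot\}=D_{N(a)}$, where $N(a)$ is the sum of the rotations of the word~$a$.
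With $\langle u,w\rangle=D_u(w)-D_w(u)-\lambda[u,w]$, we show that
$$
[D_u,D_w]=D_{\langle u,w\rangle},\qquad N(\{a,b\})=\langle N(a),N(b)\rangle .
$$
The first formula uses only the Jacobi axiom of $V$, and the second uses only the skew-symmetry axiom.
Together they give the Jacobi identity for $\{\cdot,\cdot\}$.
No earlier result is used, and $\lambda$, $\dim V$ and the ground field are arbitrary.
We do not reprove Fairon's generalization.

The scheme of the proof has well-known models.
In Poisson geometry, the anchor map sends the Koszul bracket of 1-forms to the commutator of vector fields,
and the Koszul bracket of $df$ and $dg$ is $d\{f,g\}$.
Our map $N$, which plays the role of $d$, is the cyclic derivative of
G.-C.~Rota, B.~Sagan and P.~Stein~\cite{RSS}, written as a single element of the algebra.
M.~Kontsevich~\cite{Kon} used cyclic derivatives to attach Hamiltonian derivations to cyclic words.
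For the linear Kirillov---Kostant---Souriau bracket, cyclic words are related in a similar way to special
derivations, see~\cite{AKKN}. The expression $\langle u,w\rangle$ has the shape of the Ihara bracket
and, more generally, of the bracket associated with a post-Lie algebra~\cite{Vallette,BK}.
What we add is that the two axioms of a $\lambda$-double Lie algebra yield the two formulas above.

The paper is arranged as follows. The definitions are collected in~\S2.
The main theorem is proved in~\S3.
In~\S4, which is independent of~\S3, we turn to the other result of~\cite{GG},
the absence of simple finite-dimensional $\lambda$-double Lie algebras.
We obtain it by adapting the argument that M.~Goncharov and P.~Kolesnikov~\cite{GK} gave for $\lambda=0$.

\section{Preliminaries}

Throughout, $F$ is a field and $\lambda\in F$.

\subsection{$\lambda$-double Lie algebras}

A double bracket on a vector space $V$ is a linear map
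$\dbl\cdot,\cdot\dbr\colon V\otimes V\to V\otimes V$.
We write $\dbl x,y\dbr=(x,y)_{(1)}\otimes(x,y)_{(2)}$, omitting the summation sign,
and denote the exchange of the first two tensor factors by the superscript $(12)$. Put
\begin{gather*}
\dbl x,y\otimes z\dbr_L=\dbl x,y\dbr\otimes z,\qquad
\dbl x,y\otimes z\dbr_R=y\otimes\dbl x,z\dbr,\\
\dbl x\otimes y,z\dbr_L=(x,z)_{(1)}\otimes y\otimes(x,z)_{(2)}.
\end{gather*}

{\bf Definition 1}~\cite{GG}.
The space $V$ is a $\lambda$-double Lie algebra if, for all $x,y,z\in V$,
\begin{gather}
\dbl x,y\dbr+\dbl y,x\dbr^{(12)}=\lambda(x\otimes y-y\otimes x), \label{skew}\\
\dbl x,\dbl y,z\dbr\dbr_L-\dbl y,\dbl x,z\dbr\dbr_R
 =\dbl\,\dbl x,y\dbr-\lambda x\otimes y,\,z\dbr_L. \label{jac}
\end{gather}

In~\cite{GG}, the term $\dbl x\otimes y,z\dbr_L$ of~\eqref{jac} is written as $(y\otimes\dbl x,z\dbr)^{(12)}$.

\subsection{Modified double Poisson algebras}

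For an associative algebra $A$, let $[A,A]$ be the linear span of the commutators.
We write $f\equiv g$ if $f-g\in[A,A]$.
Given a double bracket on $A$, put $\{a,b\}=(a,b)_{(1)}(a,b)_{(2)}$.

{\bf Definition 2}~\cite{Art15,Art17}.
A double bracket on $A$ is a modified double Poisson bracket if, for all $a,b,c\in A$,
\begin{gather}
\dbl a,bc\dbr=(b\otimes1)\dbl a,c\dbr+\dbl a,b\dbr(1\otimes c), \label{L1}\\
\dbl ab,c\dbr=(1\otimes a)\dbl b,c\dbr+\dbl a,c\dbr(b\otimes1), \label{L2}\\
\{a,b\}+\{b,a\}\equiv0, \label{Mskew}\\
\{a,\{b,c\}\}-\{b,\{a,c\}\}=\{\{a,b\},c\}. \label{Mjac}
\end{gather}

From now on, $A=\As\langle V\rangle=\bigoplus_{m\geq0}V^{\otimes m}$ and
$A_+=\bigoplus_{m\geq1}V^{\otimes m}\cong V\otimes A$.
A word is a product of elements of $V$, which we call its letters.

Any double bracket on $V$ has exactly one extension to $A$ obeying~\eqref{L1} and~\eqref{L2}.
Indeed, these rules force $\dbl1,\cdot\dbr=\dbl\cdot,1\dbr=0$ and, for words $a=x_1\ldots x_k$ and $b=y_1\ldots y_l$,
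\begin{equation}\label{ext}
\dbl a,b\dbr=\sum_{i,j}y_1\ldots y_{j-1}(x_i,y_j)_{(1)}x_{i+1}\ldots x_k\otimes
x_1\ldots x_{i-1}(x_i,y_j)_{(2)}y_{j+1}\ldots y_l .
\end{equation}
Conversely, \eqref{ext} is linear in each letter, so it defines a double bracket on~$A$.
Splitting the sum over $j$ in two gives~\eqref{L1}, and splitting the sum over $i$ gives~\eqref{L2}.

\section{Modified double Poisson algebras}

Let $V$ be a $\lambda$-double Lie algebra, with its bracket extended to $A$ by~\eqref{ext}.
For $u\in A_+$ we define a derivation $D_u$ of $A$, depending linearly on $u$, by
$$
D_{xp}(z)=(x,z)_{(1)}\,p\,(x,z)_{(2)},\qquad x,z\in V,\ p\in A.
$$
For $u,w\in A_+$, put
$$
\langle u,w\rangle=D_u(w)-D_w(u)-\lambda[u,w]\in A_+ .
$$

{\bf Lemma 1}.
For all $u,w\in A_+$, we have $[D_u,D_w]=D_{\langle u,w\rangle}$.

{\sc Proof}.
Both sides are derivations and are bilinear in $u,w$.
So we may take $u=xp$, $w=yq$ with $x,y\in V$, and compare the values at $z\in V$.
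Let $m_{p,q}(v_1\otimes v_2\otimes v_3)=v_1pv_2qv_3$.
Applying $D_u$ to the three factors of $D_w(z)=(y,z)_{(1)}\,q\,(y,z)_{(2)}$, we get
$$
D_uD_w(z)=m_{p,q}\dbl x,\dbl y,z\dbr\dbr_L+D_{yD_u(q)}(z)+m_{q,p}\dbl x,\dbl y,z\dbr\dbr_R .
$$
Hence $[D_u,D_w](z)=T-T'$, where
$$
T=m_{p,q}\big(\dbl x,\dbl y,z\dbr\dbr_L-\dbl y,\dbl x,z\dbr\dbr_R\big)+D_{yD_u(q)}(z)
$$
and $T'$ is obtained from $T$ by exchanging $(x,p)$ with $(y,q)$.
By definition, $m_{p,q}\dbl v\otimes v',z\dbr_L=D_{vpv'q}(z)$ for $v,v'\in V$.
So by~\eqref{jac} the first summand of $T$ is $D_{D_u(y)q-\lambda uw}(z)$.
Thus $T=D_{D_u(w)-\lambda uw}(z)$, and symmetrically $T'=D_{D_w(u)-\lambda wu}(z)$.
\hfill$\square$

\medskip
Let $\tau$ be the linear map on $A$ that moves the last letter of a word to the front, with $\tau(1)=1$.
Define $N\colon A\to A_+$ by $N(1)=0$ and
$$
N=\id+\tau+\ldots+\tau^{m-1}\quad\mbox{on }V^{\otimes m}.
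$$
Then $\tau(f)\equiv f$ for all $f\in A$.
Also $N$ vanishes on $[A,A]$, since for words $f,g$ the words $fg$ and $gf$ have the same rotations.

For a word $a=x_1\ldots x_k$, put $p_i=x_{i+1}\ldots x_kx_1\ldots x_{i-1}$. Then
\begin{equation}\label{N}
N(a)=\sum_i x_ip_i=\sum_i p_ix_i .
\end{equation}
Multiplying the tensor factors in~\eqref{ext}, we find $\{a,b\}=\sum_iD_{x_ip_i}(b)$. By linearity,
\begin{equation}\label{Ham}
\{a,\cdot\}=D_{N(a)}\quad\mbox{for all }a\in A.
\end{equation}

{\bf Lemma 2}.
Let $\delta$ be a derivation of $A$, let $a=x_1\ldots x_k$ with $k\geq1$, and let $t=\sum_i\delta(x_i)p_i$. Then
$$
\delta(a)\equiv t,\qquad \delta(N(a))=(\id+\tau+\ldots+\tau^{k-1})(t).
$$

{\sc Proof}.
The $i$-th term of $\delta(a)$ is congruent to $\delta(x_i)p_i$.
A term of $\delta(N(a))$ is specified by the letter $x_i$ on which $\delta$ acts and by the number
$s\in\{0,\ldots,k-1\}$ of letters preceding it in the rotated word.
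These $s$ letters are the last $s$ letters of $p_i$, so the term equals $\tau^s(\delta(x_i)p_i)$.
\hfill$\square$

\medskip
{\bf Lemma 3}.
For all $a,b\in A$, we have $\{a,b\}+\{b,a\}\equiv0$ and $N(\{a,b\})=\langle N(a),N(b)\rangle$.

{\sc Proof}.
All terms vanish if $a=1$ or $b=1$. So let $a$ and $b$ be words of lengths $k,l\geq1$.
As in~\eqref{N}, write $u=N(a)=\sum_ix_ip_i$ and $w=N(b)=\sum_jy_jq_j=\sum_jq_jy_j$.
Consider the derivation $\delta=\lambda[w,\cdot]-D_w$. For $x\in V$, axiom~\eqref{skew} gives
$$
\dbl x,y_j\dbr^{(12)}=\lambda(y_j\otimes x-x\otimes y_j)-\dbl y_j,x\dbr .
$$
Inserting $q_j$ between the tensor factors and summing over $j$, we obtain
$$
\sum_j(x,y_j)_{(2)}\,q_j\,(x,y_j)_{(1)}=\lambda(wx-xw)-D_w(x)=\delta(x).
$$
We apply Lemma~2 to the pairs $(D_u,b)$ and $(\delta,a)$. The corresponding elements of $V^{\otimes(k+l)}$ are
$$
t=\sum_{i,j}(x_i,y_j)_{(1)}\,p_i\,(x_i,y_j)_{(2)}\,q_j,\qquad
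t'=\sum_{i,j}(x_i,y_j)_{(2)}\,q_j\,(x_i,y_j)_{(1)}\,p_i .
$$
The factor $(x_i,y_j)_{(2)}q_j$ has length $l$, so $t'=\tau^l(t)$. Therefore, by~\eqref{Ham},
$$
\{a,b\}=D_u(b)\equiv t\equiv t'\equiv\delta(a)=\lambda[w,a]-\{b,a\}\equiv-\{b,a\}.
$$
Next, $N(\{a,b\})=N(t)$. Splitting the $k+l$ rotations of $t$ into the first $l$ and the last $k$, we get
$$
N(t)=\sum_{s=0}^{l-1}\tau^s(t)+\sum_{s=0}^{k-1}\tau^s(t')=D_u(w)+\delta(u)=\langle u,w\rangle.
\eqno\square
$$

{\bf Theorem 1}.
Let $V$ be a $\lambda$-double Lie algebra of any dimension over any field.
The unique extension of its bracket to $\As\langle V\rangle$ satisfying~\eqref{L1} and~\eqref{L2}
is a modified double Poisson bracket.

{\sc Proof}.
Identity~\eqref{Mskew} is the first assertion of Lemma~3. By Lemmas~1 and~3,
$$
[D_{N(a)},D_{N(b)}]=D_{\langle N(a),N(b)\rangle}=D_{N(\{a,b\})}.
$$
In view of~\eqref{Ham}, evaluating this equality at $c\in A$ gives~\eqref{Mjac}.
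\hfill$\square$

\medskip
{\bf Remark 1}.
The theorem also holds for the free algebra without unit, because
$\dbl A_+,A_+\dbr\subseteq A_+\otimes A_+$ and $[A,A]=[A_+,A_+]$.

{\bf Remark 2}.
Arthamonov's bracket $\dbl\cdot,\cdot\dbr^{II}$ on three generators~\cite{Art17}
satisfies~\eqref{skew} and~\eqref{jac} with $\lambda=-1$.
This is a finite check, see~\cite[Example~3]{GG}.
His conjecture on this bracket is thus a special case of Theorem~1, as in~\cite{GG}.

\section{Ideals of $\lambda$-double Lie algebras}

A subspace $U\subseteq V$ is an ideal if $\dbl V,U\dbr$ and $\dbl U,V\dbr$ lie in $U\otimes V+V\otimes U$.
One calls $V$ simple if its bracket is nonzero and its only ideals are $0$ and~$V$.

Let $\dim V<\infty$. We identify $x\otimes\varphi\in V\otimes V^*$ with the operator $z\mapsto\varphi(z)x$,
and define linear operators $R$ and $S$ on $\End(V)$ by
$$
R(x\otimes\varphi)(z)=\varphi\big((x,z)_{(1)}\big)\,(x,z)_{(2)},\qquad S=R+\lambda\,\id .
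$$
The next lemma says that $R$ is a Rota---Baxter operator of weight $\lambda$.
It is part of~\cite[Theorem~7]{GG}, and we include a proof for completeness.

{\bf Lemma 4}.
Let $X,Y\in\End(V)$ and $Z=S(Y)X+YR(X)$. Then $R(Y)R(X)=R(Z)$ and $S(Y)S(X)=S(Z)$.

{\sc Proof}.
We may take $X=x\otimes\varphi$ and $Y=y\otimes\psi$. Apply $\varphi\otimes\psi\otimes\id$ to~\eqref{jac}.
The left-hand side becomes $R(YR(X))z-R(Y)R(X)z$.
By~\eqref{skew}, we have $\dbl x,y\dbr-\lambda x\otimes y=-\dbl y,x\dbr^{(12)}-\lambda y\otimes x$,
and $\id\otimes\psi$ sends this tensor to $-S(Y)x$. So the right-hand side becomes $-R(S(Y)X)z$.
This proves the first equality. The second follows from $S(Y)S(X)=R(Y)R(X)+\lambda Z$.
\hfill$\square$

\medskip
{\bf Theorem 2}.
Every $\lambda$-double Lie algebra $V$ with $1<\dim V<\infty$ has a nonzero proper ideal.
If $\mathrm{char}\,F\neq2$, then no finite-dimensional $\lambda$-double Lie algebra over $F$ is simple.

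{\sc Proof}.
By Lemma~4, the images of $R$ and $S$ are subalgebras of $\End(V)$.
Let $U$ be a subspace of $V$, and let $x\in V$, $v\in U$.
If $U$ is invariant under the image of $R$, then $\dbl x,v\dbr\in V\otimes U$.
If $U$ is invariant under the image of $S$, then $\dbl x,v\dbr+\lambda v\otimes x\in V\otimes U$.
In either case, \eqref{skew} shows that $U$ is an ideal.

Suppose that $\dim V>1$ and that $V$ has no nonzero proper ideals.
Then both subalgebras are nonzero and act irreducibly on~$V$.
By the Jacobson density theorem, each of them is the full algebra of endomorphisms of $V$ over a division algebra,
so each contains the identity operator~$E$. Choose $X,Y$ with $R(X)=S(Y)=E$.
Lemma~4 gives $R(Y)=R(X+Y)=E+R(Y)$, which is absurd.

If $V=Fv$, then~\eqref{skew} gives $2\dbl v,v\dbr=0$, so the bracket is zero when $\mathrm{char}\,F\neq2$.
\hfill$\square$

\medskip
{\bf Remark 3}.
The restriction on the characteristic is needed. If $\mathrm{char}\,F=2$ and $\lambda\neq0$,
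then $\dbl v,v\dbr=\lambda v\otimes v$ makes $Fv$ a simple $\lambda$-double Lie algebra.

\end{document}
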